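\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\hA}{\widehat{\mathcal A}}\newcommand{\hB}{\widehat{\mathcal B}}
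\newcommand{\hX}{\widehat X}\newcommand{\hY}{\widehat Y}
\newcommand{\hZ}{\widehat Z}\newcommand{\hV}{\widehat V}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bP}{\mathbf P}
\newcommand{\bk}{\mathbf k}\newcommand{\bmu}{\bm\mu}
\newcommand{\sO}{\mathsf O}

\begin{document}

\title[Cyclic covers and arbitrary Lefschetz decompositions]{Cyclic covers, branch divisors,\\ and arbitrary Lefschetz decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a degree $n$ cyclic cover with branch divisor $Z$. A Lefschetz decomposition of $\Db(Y)$ singles out components $\cA_X\subset\Db(X)$ and $\cA_Z\subset\Db(Z)$. Kuznetsov and Perry decomposed $\cA_X^{\bmu_n}$ into $n-1$ copies of $\cA_Z$ when the Lefschetz decomposition is rectangular and $Z$ has small degree. We remove both hypotheses and compute the additional components that appear. In the same generality we reconstruct $\cA_X$ from representations of the quiver $A_{n-1}$ in an explicit extension of $\cA_Z$. For $n=3$ this proves the enhanced form of a description of $\cA_X$ proposed by Kuznetsov and Perry; the unenhanced form is false. Applications include fractional Calabi--Yau categories from covers of any degree.
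\end{abstract}

\maketitle

\section{Introduction}

Consider a variety $Y$, a line bundle $\cO_Y(1)$, and a Lefschetz decomposition
\begin{equation}\label{lef}
\Db(Y)=\langle\cB_0,\cB_1(1),\dots,\cB_{m-1}(m-1)\rangle,\qquad \cB_0\supset\cB_1\supset\dots\supset\cB_{m-1},
\end{equation}
with $\cB_1,\dots,\cB_{m-1}$ right admissible. Put $\cB_p=0$ for $p\ge m$, and $\cB_p/\cB_q=\cB_p\cap\cB_q^\perp$ for $p<q$. Fix integers $n\ge2$ and $d\ge1$, and set
\[
e=nd,\qquad c=(n-1)d.
\]
Let $i\colon Z\hookrightarrow Y$ be a Cartier divisor with equation $w\in H^0(\cO_Y(e))$, and let $f\colon X\to Y$ be the cyclic cover $t^n=w$ in the total space of $\cO_Y(d)$. There are semiorthogonal decompositions
\begin{align*}
\Db(X)&=\langle\cA_X,f^*\cB_c(c),\dots,f^*\cB_{m-1}(m-1)\rangle,\\
\Db(Z)&=\langle\cA_Z,i^*\cB_e(e),\dots,i^*\cB_{m-1}(m-1)\rangle,
\end{align*}
where $\cA_X=\Db(X)$ if $c\ge m$ and $\cA_Z=\Db(Z)$ if $e\ge m$.

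Kuznetsov and Perry \cite[Theorem 1.1]{KP} proved that if \eqref{lef} is rectangular, meaning $\cB_0=\cB_{m-1}$, and if $nd\le m$, then the equivariant category $\cA_X^{\bmu_n}$ is glued from $n-1$ copies of $\cA_Z$. Dell, Jacovskis, and Rota \cite{DJR} treated rectangular decompositions with $(n-1)d<m<nd$, by adding $nd-m$ copies of $\cB_0$ to $\Db(Z)$. Hirano and Ouchi \cite[Section 5.1]{HO} proved a version for weighted projective spaces in terms of matrix factorizations. Our first result holds for every Lefschetz decomposition and all $n$ and $d$.

\begin{theorem}\label{thmA}
For $0\le p<c$, let $p^+$ be the integer with $c\le p^+<e$ and $p^+\equiv p\bmod d$. There are fully faithful functors $\Phi_k\colon\cA_Z\to\cA_X^{\bmu_n}$ and a semiorthogonal decomposition
\[
\cA_X^{\bmu_n}=\langle\cE_0,\dots,\cE_{c-1},\Phi_0(\cA_Z),\dots,\Phi_{n-2}(\cA_Z)\rangle,\qquad \cE_p\simeq\cB_p/\cB_{p^+}.
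\]
The categories $\cE_p$ all vanish if and only if $\cB_0=\cB_{nd-1}$.
\end{theorem}

To recover $\cA_X$ one must also know how the components are glued and how the dual group $\bZ/n$ acts. We determine both after an enlargement. In Section~\ref{sec-ext} we construct categories
\begin{equation}\label{ext}
\hA_X=\langle\cC_1,\dots,\cC_{c-1},\cA_X\rangle,\qquad
\hA_Z=\langle\cC_1,\dots,\cC_{e-1},\cA_Z\rangle,\qquad \cC_p=\cB_0/\cB_p.
\end{equation}
The definition of $\hA_Z$ does not involve the cover. It comes with a rotation autoequivalence $\sO_Z$ and a canonical isomorphism $\sO_Z^e\cong[2]$.

For an enhanced triangulated category $\cA$, let $\Rep_{n-1}(\cA)$ be the category of chains $F_1\to\dots\to F_{n-1}$ in $\cA$. The Coxeter functor $\rho$ replaces $F_k$ by the fiber of $F_{k-1}\to F_{n-1}$, where $F_0=0$. Canonically $\rho^n\cong[-2]$. On $\Rep_{n-1}(\hA_Z)$ we therefore have an autoequivalence and an isomorphism
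\[
\tau=\sO_Z^d\circ\rho,\qquad\theta\colon\tau^n\xrightarrow{\ \sim\ }\id.
\]

\begin{theorem}\label{thmB}
For every Lefschetz decomposition \eqref{lef} and all $n,d$ the following hold.
\begin{enumerate}
\item There is an equivalence $\hA_X^{\bmu_n}\simeq\Rep_{n-1}(\hA_Z)$.
\item The pair $(\tau,\theta)$ defines an action of $\bZ/n$, and $\hA_X\simeq\Rep_{n-1}(\hA_Z)^{\bZ/n}$.
\item This equivalence identifies $\cA_X$ with the category of equivariant chains whose last term $F_{n-1}$ lies in $\langle\cC_c,\dots,\cC_{e-1},\cA_Z\rangle$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corC}
If $\cB_0=\cB_{nd-1}$, in particular under the hypotheses of \cite[Theorem 1.1]{KP}, then
\[
\cA_X^{\bmu_n}\simeq\Rep_{n-1}(\cA_Z)\qquad\text{and}\qquad\cA_X\simeq\Rep_{n-1}(\cA_Z)^{\bZ/n}.
\]
\end{corollary}

For $n=2$ and a rectangular decomposition this is in \cite{KP}. For $n>2$, Kuznetsov and Perry stated that adjacent copies of $\cA_Z$ are glued by $\sO_Z^d$, and left the action of $\bZ/n$ open. For $n=3$ they suggested that $\cA_X$ is the $\bZ/3$-equivariant category of the category of distinguished triangles in $\cA_Z$ \cite[Section 7.5]{KP}. Corollary~\ref{corC} proves this, with the generator they predicted, provided triangles are taken in the enhanced sense. Proposition~\ref{naive} shows that this proviso is necessary.

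Several ingredients have known antecedents. The categories \eqref{ext} are defined using a graded form of Kuznetsov's categorical resolution of a cone \cite{Kres}. Their decompositions are modeled on Orlov's theorem on graded singularity categories \cite{Orlov}, and a related use of cones appears in \cite{BDFIK}. For weighted projective spaces, the matrix factorization form of Theorem~\ref{thmB}(1) is a case of the Thom--Sebastiani theorem of \cite{BFK}. Lehmann and Sibilla \cite{LS} decompose singularity categories of root stacks into $n-1$ pieces by passing to a quotient, as we do in Section~\ref{sec-glue}. The cyclic symmetry of $A_{n-1}$-representations in $2$-periodic categories is studied in \cite{DK,Nadler}.

\subsection*{Organization of the paper}
Section~\ref{sec-prelim} contains preliminaries, and Section~\ref{sec-A} proves Theorem~\ref{thmA}. Section~\ref{sec-ext} constructs the categories \eqref{ext} and their rotation functors. Section~\ref{sec-B} proves Theorem~\ref{thmB} and treats the case $n=3$. Section~\ref{sec-app} gives examples, computes the Serre functor of $\cA_X$, and extends the decomposition to fiber products of cyclic covers.

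\subsection*{Conventions}
The ground field $\bk$ is algebraically closed, and the degrees of all covers are invertible in it. A \emph{variety} is a quasi-projective scheme, or the quotient stack of one by a diagonalizable group whose action lifts to an ample line bundle. It need not be smooth, proper, or integral. Every coherent sheaf on it is a quotient of a vector bundle.

Derived categories carry their usual enhancements as stable $\infty$-categories. Diagram categories and Verdier quotients are formed in this sense. Subcategories are strictly full and triangulated, and functors are derived. Group actions and equivariant objects are taken on homotopy categories, as in \cite[Section 3]{KP}.

\section{Preliminaries on Lefschetz decompositions and cyclic covers}\label{sec-prelim}

\subsection{Lefschetz decompositions}
Let $\cW_a=\langle\cB_0,\dots,\cB_{a-1}(a-1)\rangle$. This is the right orthogonal of the categories $\cB_p(p)$ with $p\ge a$. Since $\cB_p\subset\cB_{p-q}$, we have
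\begin{equation}\label{van}
\Hom(\cB_p(p),\cB_0(q))=0\qquad\text{for }0\le q<p.
\end{equation}
Consequently
\begin{equation}\label{window}
\cW_a\text{ is generated by }\cB_0,\cB_0(1),\dots,\cB_0(a-1),\qquad \cC_p(p)=\cB_0(p)\cap\cW_p.
\end{equation}

We treat the cover and the divisor together, writing $(V,g,v)$ for either $(X,f,c)$ or $(Z,i,e)$. In both cases $g_*$ is conservative and $g^!F\cong g^*F(v)$ up to a shift. The formulas $f_*\cO_X=\bigoplus_{k=0}^{n-1}\cO_Y(-kd)$ and $i_*\cO_Z=\Cone(\cO_Y(-e)\to\cO_Y)$ give:
\begin{itemize}
\item[(G1)] the cone of $F\to g_*g^*F$ is a sum of shifts of objects $F(-a)$ with $0<a\le v$;
\item[(G2)] the fiber of $g_*g^!F\to F$ is a sum of shifts of objects $F(a)$ with $0<a\le v$.
\end{itemize}

\begin{lemma}[{cf.\ \cite[Section 5]{KP}]}\label{induced}
The functor $g^*$ is fully faithful on $\cB_v$, and
\[
\Db(V)=\langle\cA_V,g^*\cB_v(v),\dots,g^*\cB_{m-1}(m-1)\rangle,\qquad\cA_V=\{F\mid g_*F\in\cW_v\}.
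\]
\end{lemma}
\begin{proof}
Let $v\le q\le p$. By (G1) and \eqref{van}, $g^*$ is bijective on morphisms from $\cB_p(p)$ to $\cB_q(q)$. This gives full faithfulness and semiorthogonality. The restriction of $g^*$ to $\cB_p(p)$ has a right adjoint, so its image is right admissible. The formula for the orthogonal follows by adjunction.
\end{proof}

In the rectangular case, the category called $\cA_V$ in \cite{KP} is our $\cA_V(-v)$.

\subsection{Equivariant sheaves on the cover}\label{sec-par}
The category $\Db(X)^{\bmu_n}$ is the bounded derived category of equivariant coherent sheaves \cite{Elagin}. We use their standard description as parabolic sheaves (see \cite{BV}). Let $\chi$ be the character by which $\bmu_n$ acts on $t$, and write
\[
f_*G=\bigoplus_{k=0}^{n-1}G_k(-kd)\otimes\chi^k,\qquad G_{k+n}=G_k(e).
\]
Multiplication by $t$ gives a sequence $\dots\to G_k\to G_{k+1}\to\cdots$ of sheaves on $Y$, periodic up to twist, in which $n$ consecutive arrows compose to $w$. Equivariant sheaves are equivalent to such sequences. In these terms
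\begin{equation}\label{chi}
(G\otimes\chi)_k=G_{k-1}(d).
\end{equation}
The functor $G\mapsto G_k$ has left adjoint $\ell_kF=f^*F(-kd)\otimes\chi^k$. The terms of $\ell_kF$ in positions $k,\dots,k+n-1$ equal $F$, with identity maps between them. If $j\colon Z\hookrightarrow X$ is the divisor $t=0$, then $j_*F$ has $i_*F$ in position $0$ and zero in positions $1,\dots,n-1$.

Resolving by vector bundles and truncating, we can represent any object by a bounded complex of sheaves without $w$-torsion. For such a complex the arrows $G_k\to G_{k+1}$ are injective. If $a\le b\le a+n$, then $G_b/G_a$ is a complex on $Z$, and this defines a functor $\Db(X)^{\bmu_n}\to\Db(Z)$. We have
\begin{equation}\label{quot}
i_*(G_b/G_a)=\Cone(G_a\to G_b),\qquad G_b/G_{b-n}=i^*G_b.
\end{equation}
Duality for the divisor $j$ gives $j^!G=j^*G(d)\otimes\chi^{-1}[-1]$, that is,
\begin{equation}\label{adj}
\Hom(j_*F\otimes\chi^k,G)=\Hom\bigl(F,(G_{k+1}/G_k)(-kd)[-1]\bigr).
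\end{equation}
The next lemma is a form of the known decomposition of a root stack \cite{IU}, \cite[Theorem~4.1]{KP}.

\begin{lemma}\label{root}
The functors $f^*\colon\Db(Y)\to\Db(X)^{\bmu_n}$ and $j_*\colon\Db(Z)\to\Db(X)^{\bmu_n}$ are fully faithful. The functor
\[
Q\colon\Db(X)^{\bmu_n}\to\Rep_{n-1}(\Db(Z)),\qquad G\mapsto(G_1/G_0\to\dots\to G_{n-1}/G_0),
\]
has kernel $f^*\Db(Y)$. It has a fully faithful right adjoint $J$, with $(JF)_0=0$ and $(JF)_k=i_*F_k$ for $0<k<n$.
\end{lemma}
\begin{proof}
The unit of the adjunction for $f^*=\ell_0$ is an isomorphism. The counit $\ell_0G_0\to G$ is an isomorphism exactly when $QG=0$.

The target of $Q$ is the bounded derived category of chains of coherent sheaves on $Z$. On sheaves, the stated formula defines an exact functor $J$, whose left adjoint takes the cokernels of $G_0\to G_k$. The left derived functor of the latter is $Q$, so $Q$ is left adjoint to $J$. By \eqref{quot} the counit $QJ\to\id$ is an isomorphism. Finally, $j_*F\otimes\chi=J(F(d)\to0\to\dots\to0)$, so $j_*$ is fully faithful.
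\end{proof}

\subsection{The Coxeter functor}\label{sec-mesh}
Let $\mathsf M=\{(a,b)\in\bZ^2\mid a\le b\le a+n\}$, with the product order. For a stable $\infty$-category $\cA$, consider the diagrams $T\colon\mathsf M\to\cA$ such that $T_{a,a}=T_{a,a+n}=0$ and every rectangle in $\mathsf M$ goes to a bicartesian square. Restriction to $T_{0,1}\to\dots\to T_{0,n-1}$ is an equivalence between the category of these diagrams and $\Rep_{n-1}(\cA)$. Its inverse fills in the diagram by successive pushouts and pullbacks; see \cite[Section 4]{GS}. We identify the two categories, and define
\[
(\rho T)_{a,b}=T_{a-1,b-1}.
\]
The rectangle with vertices $(b-n,a)$, $(b-n,b)$, $(a,a)$, $(a,b)$ gives an isomorphism
\begin{equation}\label{flip}
T_{a,b}\cong T_{b-n,a}[1],
\end{equation}
natural in $T$ and $(a,b)$. It shows that $\rho$ agrees with the functor of the introduction. Applying it twice gives an isomorphism $\gamma\colon\id\to\rho^n[2]$.

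\subsection{Actions of cyclic groups}\label{sec-elagin}
An action of $\bZ/n$ on a category amounts to an autoequivalence $\tau$ and an isomorphism $\theta\colon\tau^n\to\id$ with $\tau\theta=\theta\tau$. An equivariant object is an object $T$ with an isomorphism $T\to\tau T$ whose $n$-fold iterate is $\theta_T^{-1}$.

We use Elagin's duality theorem (\cite{Elagin}; see \cite[Theorem 7.1 and Remark 7.2]{KP}). If $\bmu_n$ acts on an idempotent complete $\bk$-linear additive category $\cA$, then
\[
\cA\simeq(\cA^{\bmu_n})^{\bZ/n},
\]
where the generator of $\bZ/n$ acts by $-\otimes\chi$. The object of $\cA^{\bmu_n}$ underlying the image of $G$ is the inflation $\bigoplus_{\zeta\in\bmu_n}\zeta^*G$. In the triangulated case the equivalence is exact.

\section{The decomposition of the equivariant category}\label{sec-A}

Here we prove Theorem~\ref{thmA}. By Lemma~\ref{induced},
\begin{equation}\label{AXeq}
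\cA_X^{\bmu_n}=\{G\mid G_k\in\cW_c(kd)\text{ for }0\le k\le n-1\}.
\end{equation}
The decomposition of Lemma~\ref{induced} is $\bmu_n$-invariant, so the inclusion of this subcategory has a left adjoint $\alpha^*$. Define
\[
\Phi_k(F)=\alpha^*(j_*F\otimes\chi^k)=\Phi_0(F)\otimes\chi^k,\qquad F\in\cA_Z.
\]
In the setting of \cite{KP} these are the functors used there, up to the twists noted above.

\medskip\noindent\textbf{Step 1.} We compute $\Phi_0$. Since $i_*F\in\cW_e$, there is a triangle
\[
P\to i_*F\to P',\qquad P\in\langle\cB_c(c),\dots,\cB_{e-1}(e-1)\rangle,\quad P'\in\cW_c.
\]
Let $G$ be the cone of the adjoint morphism $f^*P\to j_*F$. Then $G_0=P'$ and $G_1=\dots=G_{n-1}=P[1]$. For $1\le k\le n-1$ we have $kd\le c$ and $e\le kd+c$, so $P\in\cW_c(kd)$ by \eqref{window}. Hence $G\in\cA_X^{\bmu_n}$. As $P$ is left orthogonal to $\cW_c$, the object $f^*P$ is left orthogonal to $\cA_X^{\bmu_n}$. Therefore $\Phi_0(F)=G$.

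\medskip\noindent\textbf{Step 2.} Let $0\le k\le n-2$ and $F'\in\cA_Z$. By \eqref{adj}, $j_*F'\otimes\chi^k$ is left orthogonal to $f^*\Db(Y)$. Thus
\[
\Hom(\Phi_kF',\Phi_0F)=\Hom(j_*F'\otimes\chi^k,G)=\Hom(j_*F'\otimes\chi^k,j_*F).
\]
This is $\Hom(F',F)$ for $k=0$ by Lemma~\ref{root}, and zero for $k>0$ by \eqref{adj}. After twisting by characters, we see that $\Phi_0,\dots,\Phi_{n-2}$ are fully faithful with semiorthogonal images.

\medskip\noindent\textbf{Step 3.} For any $G\in\cA_X^{\bmu_n}$, the pushforward to $Y$ of $(G_{k+1}/G_k)(-kd)$ is the cone of a morphism from an object of $\cW_c$ to an object of $\cW_c(d)$. Both categories lie in $\cW_e$, so $(G_{k+1}/G_k)(-kd)\in\cA_Z$. By \eqref{adj}, the functor $G\mapsto(G_{k+1}/G_k)(-kd)[-1]$ is right adjoint to $\Phi_k$. The common kernel of these adjoints for $0\le k\le n-2$ is the kernel of $Q$ in $\cA_X^{\bmu_n}$. Lemma~\ref{root} and \eqref{AXeq} now give
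\[
\cA_X^{\bmu_n}=\langle f^*\cE,\Phi_0(\cA_Z),\dots,\Phi_{n-2}(\cA_Z)\rangle,\qquad
\cE=\bigcap_{k=0}^{n-1}\cW_c(kd)\subset\Db(Y).
\]

\medskip\noindent\textbf{Step 4.} The category $\cE(-c)$ is the right orthogonal of the categories $\cB_r(r-kd)$ with $r\ge c$ and $0\le k\le n-1$. For a fixed twist $p=r-kd\ge0$, the largest of them is the one with the smallest $r$. This $r$ is $p^+$ if $p<c$, and $p$ otherwise. So $\cE(-c)$ is the right orthogonal of
\[
\cB_{p^+}(p)\quad(0\le p<c),\qquad\cB_p(p)\quad(p\ge c).
\]
Substitute $\cB_p=\langle\cB_p/\cB_{p^+},\cB_{p^+}\rangle$ for $p<c$ in \eqref{lef}. Mutate each $(\cB_p/\cB_{p^+})(p)$ to the left through the right admissible categories $\cB_{q^+}(q)$ with $q<p$. This decomposes $\cE(-c)$ into components equivalent to $\cB_p/\cB_{p^+}$.

If $\cB_0=\cB_{e-1}$, these all vanish. Conversely, their vanishing for $p=0$ and $p=d-1$ gives $\cB_0=\cB_c$ and $\cB_{d-1}=\cB_{e-1}$. Since $d-1<c$, it follows that $\cB_0=\cB_{e-1}$. This proves Theorem~\ref{thmA}.\qed

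\section{Extended categories and rotation functors}\label{sec-ext}

On $Y$, the twists of $\cB_0$ are in general not semiorthogonal. We pass to a cone over $Y$, where all of them are.

\subsection{Setup and notation}
Let $\cS=\bigoplus_{a\ge0}\cO_Y(a)$ and $\hY=[\Spec_Y(\cS)/\mathbf G_m]$. Coherent sheaves on $\hY$ are finitely generated graded $\cS$-modules, and we let the twist by $\cO_{\hY}(1)$ be the shift of grading. The section $w$ is a nonzerodivisor of degree $e$ in $\cS$. It defines a divisor $\hZ\subset\hY$ and a cyclic cover $\hX\to\hY$, with graded algebras
\[
\cS/(w)\qquad\text{and}\qquad\cS[t]/(t^n-w),\quad\deg t=d.
\]
Both are nonnegatively graded, with $\cO_Y$ in degree $0$. We keep the letters $f,i,j,g$ for the morphisms. Properties (G1), (G2) and Section~\ref{sec-par} apply to them, since they did not use \eqref{lef}. The complement of the zero section in $\hY$ is $Y$. Restriction to it gives functors $u\colon\Db(\hV)\to\Db(V)$, which commute with $g_*$, $g^*$, and twists.

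For a graded module $F$ on $\hY$, $\hZ$, or $\hX$, let $F^p$ be its piece of degree $-p$ tensored with $\cO_Y(p)$. We call the sheaves $F^p$ on $Y$ the \emph{terms} of $F$. The $\cS$-module structure amounts to a sequence
\[
\dots\to F^{p+1}\to F^p\to F^{p-1}\to\cdots,\qquad\text{and}\qquad F(1)^p=F^{p-1}(1).
\]
For an object of the derived category put $\gr^pF=\Cone(F^{p+1}\to F^p)\in\Db(Y)$. We have $F^p=0$ for $p\gg0$. For $p\ll0$ we have $\gr^pF=0$ and $F^p=g_*uF$.

For $K\in\Db(Y)$, let $K\langle p\rangle\in\Db(\hY)$ have terms $K$ in indices $\le p$, joined by identities, and zero terms in indices $>p$. Then
\begin{equation}\label{free}
\Hom(K\langle p\rangle,F)=\Hom(K,F^p),\qquad K\langle p\rangle(1)=K(1)\langle p+1\rangle.
\end{equation}
Hence the categories $\hB(p)=\{K\langle p\rangle\mid K\in\cB_0(p)\}$, $p\in\bZ$, form a semiorthogonal sequence.

\begin{definition}
Let $\cH_V\subset\Db(\hV)$ consist of the objects with $\gr^pF\in\cB_0(p)$ for all $p$. Let $\cH_V[a,b]\subset\cH_V$ consist of those with $\gr^pF=0$ unless $a\le p\le b$. We use the same notation on $\hY$. The \emph{extended category} of $V$ is
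\[
\hA_V=\cH_V[0,v-1].
\]
\end{definition}

The category $\cH_V$ is preserved by twists. Moreover $\cH_Y[a,b]=\langle\hB(a),\dots,\hB(b)\rangle$, because for $F\in\cH_Y[a,b]$ the cone of $F^b\langle b\rangle\to F$ lies in $\cH_Y[a,b-1]$.

\subsection{Rotation functors}
Let $\cP_V^-$, $\cP_V^+$, and $\cP_V$ be generated by the categories $g^*\hB(p)$ with $p<v$, with $p\ge v$, and with $p\in\bZ$, respectively. By (G1), $g^*\hB(p)\subset\cH_V[p-v,p]$.

\begin{lemma}\label{win}
There is a semiorthogonal decomposition $\cH_V=\langle\cP_V^-,\hA_V,\cP_V^+\rangle$. Hence $\hA_V\simeq\cH_V/\cP_V$. Likewise $\hA_X^{\bmu_n}\simeq\cH_X^{\bmu_n}/\cP_X^{\bmu_n}$, where $\cP_X^{\bmu_n}$ is generated by the categories $\ell_k\cH_Y$.
\end{lemma}
\begin{proof}
Objects of $\cP_V^-$ and $\hA_V$ have zero terms in indices $\ge v$. By \eqref{free} they are right orthogonal to $\cP_V^+$. For $p<v$ we have $g^*\hB(p)=g^!\hB(p-v)$ with $p-v<0$, and by adjunction this category is right orthogonal to $\hA_V$.

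For generation, let $F\in\cH_V[a,b]$ with $a\le0$ and $b\ge v-1$. If $b\ge v$, then (G1) gives
\begin{equation}\label{reduce}
\Cone\bigl(g^*(F^b\langle b\rangle)\to F\bigr)\in\cH_V[a,b-1].
\end{equation}
So modulo $\cP_V^+$ we may assume $b=v-1$. If $a<0$, let $g_*F\to E$ be the projection to $\hB(a)$. Then $g^!E\in\cP_V^-$, and by (G2) the fiber of $F\to g^!E$ lies in $\cH_V[a+1,v-1]$. After finitely many steps we reach $\hA_V$.

The argument applies unchanged to equivariant objects on $\hX$, with $\hB(p)$ replaced by $\bigoplus_k\hB(p)\otimes\chi^k$.
\end{proof}

The twist by $\cO(1)$ preserves $\cH_V$ and $\cP_V$. The induced autoequivalence of $\hA_V\simeq\cH_V/\cP_V$ is the \emph{rotation functor} $\sO_V$.

For $F\in\Db(\hZ)$ there is the standard triangle
\[
F(-e)[1]\to i^*i_*F\to F\xrightarrow{\ \beta\ }F(-e)[2].
\]
We fix the following model for it. Let $\Lambda=\cO_{\hY}\oplus\cO_{\hY}(-e)\epsilon$ be the Koszul algebra of $w$, with $\epsilon$ in cohomological degree $-1$. It is quasi-isomorphic to $\cO_{\hZ}$, so objects of $\Db(\hZ)$ may be represented by dg $\Lambda$-modules $N$. The triangle comes from the exact sequence
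\begin{equation}\label{koszul}
0\to N(-e)[1]\xrightarrow{\ \epsilon\otimes1-1\otimes\epsilon\ }\Lambda\otimes_{\cO_{\hY}}N\to N\to0,
\end{equation}
where $\Lambda$ acts on the middle term through the first factor. If $F\in\cH_Z$, then $i^*i_*F\in\cP_Z$. So on $\hA_Z$ we obtain an isomorphism
\[
\beta\colon\id\xrightarrow{\ \sim\ }\sO_Z^{-e}[2].
\]

\subsection{Decompositions of the extended categories}
For $a\ge1$ put
\[
\cK_V^a=\{F\in\cH_V\mid F^p=0\text{ unless }0<p<a\}\subset\cH_V[0,a-1].
\]
The following is the precise form of \eqref{ext}.

\begin{theorem}\label{compare}
The functor $u$ maps $\hA_V$ to $\cA_V$, and this restriction has a fully faithful left adjoint $\lambda$. There are fully faithful functors $\psi_p\colon\cC_p\to\cH_V$ and semiorthogonal decompositions
\[
\hA_V=\langle\cK_V^v,\lambda(\cA_V)\rangle,\qquad\cK_V^a=\langle\psi_1(\cC_1),\dots,\psi_{a-1}(\cC_{a-1})\rangle.
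\]
In particular, $u\colon\hA_V\to\cA_V$ is an equivalence if $\cB_0=\cB_{v-1}$.
\end{theorem}

We prepare the proof with two lemmas. For a sheaf $F$ on $\hV$, the terms of index $\le a$ form a subsheaf $F^{\le a}$. The exact functor $F\mapsto F^{\le a}$ is right adjoint to the inclusion of the sheaves with no terms of index $>a$. On the category of such sheaves, $u$ has the exact right adjoint $r_a(G)=\bigoplus_{b\ge-a}g_*G(b)$, whose terms of index $\le a$ all equal $g_*G$. Adjunctions between exact functors pass to derived categories. So for $F',F\in\Db(\hV)$ with $F'^{\,p}=0$ for $p>a$, we have
\begin{align}
\Hom(F',F)&=\Hom(F',F^{\le a}),\label{T1}\\
\Hom(F',F)&=\Hom(uF',uF)\qquad\text{if $\gr^pF=0$ for all $p<a$.}\label{T2}
\end{align}
For the second formula, note that its hypothesis means $F^{\le a}\cong r_auF$.

For $K\in\Db(Y)$, let $\kappa_sK\in\Db(\hV)$ have the single term $K$ in index $s$, with all elements of positive degree acting by zero. Then $u\kappa_s=0$. By truncation, an object $F$ with finitely many nonzero terms is an iterated extension of the objects $\kappa_sF^s$. The only nonzero graded pieces of $\kappa_sK[-1]$ are $\gr^{s-1}=K$ and $\gr^s=K[-1]$.

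\begin{lemma}\label{kappa}
Let $F\in\Db(\hV)$ satisfy $\gr^pF\in\cB_0(p)$ for all $p<s-1$, and let $K\in{}^\perp\cB_0(s-1)$. Then $\gr^{s-1}$ induces an isomorphism
\[
\Hom(\kappa_sK[-1],F)\cong\Hom(K,\gr^{s-1}F).
\]
In particular, $\kappa_sK$ is left orthogonal to $\cH_V$.
\end{lemma}
\begin{proof}
We have $g_*\kappa_sK=\Cone(K\langle s-1\rangle\to K\langle s\rangle)$. By \eqref{free}, the right side is therefore $\Hom(g_*\kappa_sK[-1],g_*F)$. So it suffices to show that the fiber of the counit $g^*g_*\kappa_sK\to\kappa_sK$ is left orthogonal to all shifts of $F$. By (G1), this fiber is an iterated extension of shifts of objects $\kappa_{s-a}(K(-a))$ with $a>0$.

Fix $F$ and use induction on $s$. For $s\ll0$ both sides of the claimed isomorphism vanish for every $K$, by \eqref{T2}. In general, for $a>0$ we have $K(-a)\in{}^\perp\cB_0(s-a-1)$ and $\gr^{s-a-1}F\in\cB_0(s-a-1)$. The inductive hypothesis thus gives the required orthogonality.
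\end{proof}

\begin{lemma}\label{extend}
Let $a\ge1$. Let $N\in\Db(\hV)$ satisfy $N^p=0$ for $p>0$, $N^0\in\cW_a$, and $\gr^pN\in\cB_0(p)$ for $p<0$. There is a morphism $N\to\widetilde N$ such that:
\begin{enumerate}
\item $\widetilde N\in\cH_V$, and $\widetilde N^p=0$ for $p\ge a$;
\item it is an isomorphism on the terms of index $\le0$;
\item its cone is left orthogonal to $\cH_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $N=N_0\to N_1\to\dots\to N_{a-1}=\widetilde N$ with
\[
N_s^p=0\ \ (p>s),\qquad\gr^pN_s\in\cB_0(p)\ \ (p<s),\qquad
\gr^sN_s\in\langle\cB_s(s),\dots,\cB_{a-1}(a-1)\rangle.
\]
Given $N_{s-1}$, let $K\to\gr^{s-1}N_{s-1}$ be the component in $\langle\cB_s(s),\dots,\cB_{a-1}(a-1)\rangle$. Its cone lies in $\cB_{s-1}(s-1)$. By \eqref{van} and Lemma~\ref{kappa}, this morphism lifts to $\kappa_sK[-1]\to N_{s-1}$. The cone $N_s$ of the lift has the required properties, with $\gr^sN_s=K$. Each cone $\kappa_sK$ of $N_{s-1}\to N_s$ has no terms of index $\le0$ and is left orthogonal to $\cH_V$. This gives (2) and (3).
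\end{proof}

We record one consequence. Let $M\in\cH_V$ satisfy $M^0\in\cW_a$ with $a\ge1$, and put $N=M^{\le0}$. By (3), the morphism $N\to M$ factors through $\widetilde N$. Set $M^+=\Cone(\widetilde N\to M)\in\cH_V$. Then
\begin{equation}\label{plus}
(M^+)^p=0\text{ for }p\le0,\qquad M^p\xrightarrow{\ \sim\ }(M^+)^p\text{ for }p\ge a.
\end{equation}
By (3) and \eqref{T1}, we also have
\begin{equation}\label{plushom}
\Hom(M^+,F)=\Hom(M,F)\qquad\text{for $F\in\cH_V$ with $F^{\le0}=0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{compare}]
For $F\in\hA_V$, the object $g_*uF=F^0$ is an extension of $\gr^0F,\dots,\gr^{v-1}F$. By \eqref{window} it lies in $\cW_v$, so $uF\in\cA_V$. The kernel of $u$ on $\hA_V$ is $\cK_V^v$.

Given $G\in\cA_V$, apply Lemma~\ref{extend} to $N=r_0G$ with $a=v$, and put $\lambda G=\widetilde N$. Then $\lambda G\in\hA_V$ and $u\lambda G=G$. For $F\in\hA_V$, \eqref{T2} gives
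\[
\Hom(\lambda G,F)=\Hom(r_0G,F)=\Hom(G,uF).
\]
So $\lambda$ is a left adjoint of $u$ with invertible unit. This proves the first decomposition.

Let $p\ge1$ and $F\in\cK_V^{p+1}$. Then $F^p=\gr^pF\in\cB_0(p)$, and $F^p[1]=\Cone(F^p\to F^0)\in\cW_p$. By \eqref{window} we get a functor
\begin{equation}\label{top}
\cK_V^{p+1}\to\cC_p(p),\qquad F\mapsto F^p,
\end{equation}
with kernel $\cK_V^p$. Given $K\in\cC_p(p)$, put $M=g^*(K\langle p\rangle)$. By (G1), $M^p=K$, the terms of larger index vanish, and $M^0$ is an extension of shifts of objects $K(-b)$ with $0\le b\le p$. These all lie in $\cW_p$. By \eqref{plus}, $M^+\in\cK_V^{p+1}$ and $(M^+)^p=K$. By \eqref{plushom} and \eqref{free}, $\Hom(M^+,F)=\Hom(K,F^p)$. Thus $K\mapsto M^+$ is a fully faithful left adjoint of \eqref{top}. Composing it with the twist $\cC_p\simeq\cC_p(p)$ defines $\psi_p$, and $\cK_V^{p+1}=\langle\cK_V^p,\psi_p(\cC_p)\rangle$. Since $\cK_V^1=0$, the second decomposition follows.
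\end{proof}

\section{Reconstruction from the branch divisor}\label{sec-B}

We now prove Theorem~\ref{thmB}. Throughout, $\hA_V$ is identified with $\cH_V/\cP_V$, and Section~\ref{sec-par} is applied to $\hX\to\hY$.

\subsection{The gluing}\label{sec-glue}
An equivariant object $G$ lies in $\cH_X^{\bmu_n}$ if and only if every $G_k$ lies in $\cH_Y$. So the functors $Q$ and $J$ of Lemma~\ref{root} restrict to an adjunction between $\cH_X^{\bmu_n}$ and $\Rep_{n-1}(\cH_Z)$. Since $J$ is fully faithful, $Q$ induces an equivalence
\[
\cH_X^{\bmu_n}/\ell_0\cH_Y\simeq\Rep_{n-1}(\cH_Z).
\]
For $1\le k\le n-1$ and $H\in\cH_Y$ we have
\[
Q(\ell_kH)=(0\to\dots\to0\to i^*H\xrightarrow{\id}\cdots\xrightarrow{\id}i^*H),
\]
with the first $i^*H$ in position $k$. Any chain $F_\bullet$ is an iterated extension of chains of this shape, with entries $\Cone(F_{k-1}\to F_k)$. Hence the objects $Q(\ell_kH)$ generate $\Rep_{n-1}(\cP_Z)$. We obtain
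\[
\hA_X^{\bmu_n}\simeq\cH_X^{\bmu_n}/\cP_X^{\bmu_n}\simeq\Rep_{n-1}(\cH_Z)/\Rep_{n-1}(\cP_Z)\simeq\Rep_{n-1}(\hA_Z).
\]
The last equivalence holds because the decomposition of Lemma~\ref{win} induces, entry by entry, a decomposition of $\Rep_{n-1}(\cH_Z)$. Denote the composite by $\Psi$. This proves part (1).

\subsection{The action of the dual group}
On $\Rep_{n-1}(\hA_Z)$ the functor $\sO_Z$ acts entrywise, so it commutes with $\rho$. The data in Theorem~\ref{thmB} are
\[
\tau=\sO_Z^d\circ\rho,\qquad\theta=\sO_Z^e(\beta\circ\gamma^{-1})[-2]\colon\ \tau^n=\sO_Z^e\rho^n\to\id.
\]

\begin{proposition}\label{action}
There is an isomorphism $\nu\colon\tau\circ\Psi\to\Psi\circ(-\otimes\chi)$ whose $n$-fold iterate $\tau^n\Psi\to\Psi$ is $\theta\Psi$.
\end{proposition}
\begin{proof}
Represent $G\in\cH_X^{\bmu_n}$ by a complex without $w$-torsion, and put $T_{a,b}=G_b/G_a$ for $(a,b)\in\mathsf M$. All rectangles of this diagram are bicartesian. Moreover $T_{a,a}=0$, and $T_{a,a+n}=i^*G_{a+n}$ lies in $\cP_Z$. So the image of $T$ in $\hA_Z$ is the diagram of Section~\ref{sec-mesh} that extends $\Psi(G)$.

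By \eqref{chi}, the diagram of $G\otimes\chi$ is $(\rho T)(d)$. This gives an isomorphism $\nu$. Its $n$-fold iterate is induced by the identification
\begin{equation}\label{period}
(\rho^nT)_{a,b}=G_{b-n}/G_{a-n}=T_{a,b}(-e).
\end{equation}
We claim that under \eqref{period} we have $\gamma_T=\pm\beta_T$, with a sign that depends only on conventions. Multiplying $\nu$ by an $n$-th root of this sign then finishes the proof.

All complexes below are strictly functorial in $G$ and $(a,b)$. By construction, $\gamma_T$ is the composite of the connecting morphisms of
\begin{gather*}
0\to G_a/G_{b-n}\to G_b/G_{b-n}\to G_b/G_a\to0,\\
0\to G_{b-n}/G_{a-n}\to G_a/G_{a-n}\to G_a/G_{b-n}\to0.
\end{gather*}
Up to sign, it is therefore the connecting morphism of the cofiber sequence
\begin{equation}\label{cofib}
(G_{b-n}/G_{a-n})[1]\to\Cone(G_a/G_{a-n}\to G_b/G_{b-n})\to G_b/G_a,
\end{equation}
in which the composite of the two maps is zero.

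To compute $\beta_T$, let $N=\Cone(G_a\to G_b)$. Make it a dg $\Lambda$-module by letting $\epsilon$ act through $G_b(-e)=G_{b-n}\to G_a$. The projection $\pi\colon N\to G_b/G_a$ is a $\Lambda$-linear quasi-isomorphism, so $\beta_T$ is the connecting morphism of \eqref{koszul} for this $N$. The middle term of \eqref{cofib} is $\cO_{\hZ}\otimes N$. Since $N$ has no $w$-torsion, the map $\Lambda\otimes N\to\cO_{\hZ}\otimes N$ is a quasi-isomorphism. It takes $\epsilon\otimes x-1\otimes\epsilon x$ to the class of $-\epsilon x$. Together with $-\pi(-e)[1]$ on the left and $\pi$ on the right, it thus defines a termwise quasi-isomorphism from \eqref{koszul} to \eqref{cofib}. This proves the claim.
\end{proof}

By Proposition~\ref{action}, the equivalence $\Psi$ carries the action of the characters of $\bmu_n$ to the pair $(\tau,\theta)$. In particular this pair is an action of $\bZ/n$. The category $\hA_X$ is closed under direct summands in $\Db(\hX)$, so it is idempotent complete. Section~\ref{sec-elagin} gives
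\[
\hA_X\simeq(\hA_X^{\bmu_n})^{\bZ/n}\simeq\Rep_{n-1}(\hA_Z)^{\bZ/n}.
\]
This proves part (2).

\subsection{The subcategory $\cA_X$}

\begin{lemma}\label{detect}
An object $G\in\hA_X$ lies in $\lambda(\cA_X)$ if and only if $\Hom(j^*G,S)=0$ in $\Db(\hZ)$ for all $S\in\cK_Z^c$.
\end{lemma}
\begin{proof}
Since $j_*\cK_Z^c\subset\cK_X^c$, the condition holds on $\lambda(\cA_X)$. By Theorem~\ref{compare}, it remains to show that it fails for every nonzero $G\in\cK_X^c$. Let $p$ be maximal with $G^p\ne0$, so $0<p<c$. Put $M=j^*G$. Since
\begin{equation}\label{jG}
i_*j^*G=\Cone(f_*G(-d)\to f_*G),
\end{equation}
we have $M\in\cH_Z$, $M^p=G^p$, and $M^q=0$ for $q>p$. The term $M^0=G^d(-d)[1]$ is an extension of objects of $\cB_0(q-d)$ with $d\le q\le p$, so it lies in $\cW_p$. By \eqref{plus}, $M^+\in\cK_Z^{p+1}\subset\cK_Z^c$, and $M\to M^+$ is an isomorphism on the $p$-th term. In particular this morphism is nonzero.
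\end{proof}

Let $G\in\hA_X$. Its inflation is the sequence with entries $f_*G(kd)$ and arrows $t$. So the corresponding diagram $T$ has $T_{-1,0}=j^*G$, and by \eqref{flip} the last term of the chain is $T_{0,n-1}\cong j^*G[1]$ in $\cH_Z/\cP_Z$.

By \eqref{jG}, $j^*G$ lies in $\cH_Z[-d,c-1]$, and so does $\cK_Z^c$. This category is the twist of $\cH_Z[0,e-1]$ by $\cO(-d)$, so the quotient functor to $\cH_Z/\cP_Z$ is fully faithful on it. Lemma~\ref{detect} now says that $G\in\lambda(\cA_X)$ if and only if $T_{0,n-1}$ is left orthogonal to $\cK_Z^c$ in $\hA_Z$. By Theorem~\ref{compare}, this orthogonal is
\[
\langle\psi_c(\cC_c),\dots,\psi_{e-1}(\cC_{e-1}),\lambda(\cA_Z)\rangle.
\]
This proves part (3) and completes the proof of Theorem~\ref{thmB}. Corollary~\ref{corC} follows from the last assertion of Theorem~\ref{compare}.\qed

\subsection{Triple covers}
Assume $\cB_0=\cB_{e-1}$, and identify $\hA_Z$ with $\cA_Z$ by $u$. For $F\in\hA_Z$, a single application of \eqref{reduce} brings $F(1)$ back to $\hA_Z$. Applying $u$, we find that for $F\in\cA_Z$
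\[
\sO_Z(F)=\Cone(i^*P\to F(1)),
\]
where $P$ is the last component of $i_*F(1)\in\langle\cB_0(1),\dots,\cB_0(e)\rangle$. After the twist by $\cO_Z(-e)$, this is the rotation functor of \cite[Section 7.2]{KP}.

For $n=2$ we have $\rho=[-1]$, and $\tau=\sO_Z^d[-1]$ is the involution of \cite[Proposition 7.10]{KP}. For $n=3$, the category $\Rep_2(\cA_Z)$ is the enhanced category of exact triangles $T_{0,1}\to T_{0,2}\to T_{1,2}$. By \eqref{flip}, $\tau$ sends such a triangle to
\[
\sO_Z^d[-1]\bigl(T_{0,2}\to T_{1,2}\to T_{0,1}[1]\bigr).
\]
This is the generator proposed in \cite[Section 7.5]{KP}, so Corollary~\ref{corC} confirms that proposal for enhanced triangles. For ordinary triangles it fails, already for cyclic cubic surfaces.

\begin{proposition}\label{naive}
Let $Y=\bP^2$ with $\cB_0=\cB_1=\cB_2=\langle\cO_Y\rangle$, let $n=3$ and $d=1$, and let $Z$ be a smooth cubic, so that $\cA_Z=\Db(Z)$. Let $\Delta$ be the additive category of distinguished triangles in the homotopy category of $\cA_Z$. For no action of $\bZ/3$ on $\Delta$ is $\Delta^{\bZ/3}$ equivalent to a triangulated category.
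\end{proposition}
\begin{proof}
Monomorphisms in a triangulated category split. Inflation $\Delta\to\Delta^{\bZ/3}$ is a right adjoint, so it preserves monomorphisms. Every morphism of $\Delta$ is a direct summand of the morphism underlying its inflation. So it suffices to find a non-split monomorphism in $\Delta$.

Choose coordinates $x,y,z$ with $(0:0:1)\notin Z$, and let $R=\bk[\delta]/(\delta^2)$. Let $T'$ be the exact Koszul sequence
\[
0\to\cO_Z(-1)\otimes R\xrightarrow{(x+\delta z,\;y)}\cO_Z^2\otimes R\to\cO_Z(1)\otimes R\to0,
\]
and let $T$ be its reduction modulo $\delta$. Multiplication by $\delta$ is a morphism of triangles $T\to T'$. Its three components are split injective, so it is a monomorphism in $\Delta$. The components of a retraction would be constant matrices. Restricting its first commutative square to $\cO_Z(-1)\otimes1$ would give
\[
A\binom xy+\binom z0=a\binom xy,\qquad A\in\mathrm{Mat}_2(\bk),\ a\in\bk.
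\]
This is impossible, since $x,y,z$ are linearly independent on $Z$.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Examples of decompositions}
In the last three examples the characteristic is zero.
\begin{itemize}
\item Suppose \eqref{lef} is rectangular. The additional components in Theorem~\ref{thmA} are copies of $\cB_0$. There are none if $nd\le m$, there are $(n-1)(nd-m)$ if $(n-1)d\le m\le nd$, and there are $m$ if $m\le(n-1)d$. Whenever $(n-1)d\le m$ we have $\hA_X\simeq\cA_X$, so $\cA_X\simeq\Rep_{n-1}(\hA_Z)^{\bZ/n}$. This includes the range of \cite{DJR}.

\item Let $Y$ be a smooth Fano variety with $\omega_Y=\cO_Y(-m)$, and write $\Db(Y)=\langle\mathcal R,\cO_Y,\dots,\cO_Y(m-1)\rangle$. Take $\cB_0=\langle\mathcal R,\cO_Y\rangle$ and $\cB_p=\langle\cO_Y\rangle$ for $0<p<m$. For $nd\le m$, the category $\cA_X^{\bmu_n}$ is glued from $\mathcal R$ and $n-1$ copies of $\cA_Z$.

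\item Let $X$ be the double cover of a smooth quadric threefold branched in a quartic section. Here $m=3$, the category $\cB_0$ is generated by a spinor bundle and $\cO_Y$, and $\cB_1=\cB_2=\langle\cO_Y\rangle$. We get $\cA_X^{\bmu_2}=\langle E_0,E_1,\Db(Z)\rangle$ with $E_0,E_1$ exceptional. In \cite[Section 3.2]{DJR}, $\cA_X^{\bmu_2}$ and $\Db(Z)$ are compared only after adding exceptional objects to both.

\item The Grassmannian $\mathrm G(2,2k)$, $k\ge2$, has a nonrectangular Lefschetz decomposition with $\cB_0=\cB_{k-1}$ \cite{Kiso}. So Corollary~\ref{corC} applies to its cyclic covers with $nd\le k$.
\end{itemize}

\subsection{Fractional Calabi--Yau categories}
Kuznetsov \cite{KCY} proved the next statement for double covers, and noted that his method does not extend to $n>2$ because $f_*$ is then not spherical. For related results in toric geometry, see \cite{FK}.

\begin{theorem}\label{CY}
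Let $Y$ and $Z$ be smooth projective schemes. Assume that \eqref{lef} is rectangular, $\omega_Y=\cO_Y(-m)$, and $(n-1)d\le m$. Then on $\cA_X$ we have $\sO_X^{nd}\cong[2]$, and the Serre functor is $\mathrm S\cong\sO_X^{c-m}[\dim Y]$. Hence, with $h=\gcd(nd,m+d)$,
\[
\mathrm S^{nd/h}\cong\bigl[\,(nd(\dim Y+2)-2(m+d))/h\,\bigr].
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{compare}, $u\colon\hA_X\to\cA_X$ is an equivalence. Let $A=\cS[t]/(t^n-w)$. Then $A\otimes_{\cS}A=A[s]/(s^n-t^n)$, and there is an exact sequence of graded bimodules
\[
0\to A(-e)\xrightarrow{(s^n-t^n)/(s-t)}(A\otimes_{\cS}A)(-d)\xrightarrow{\,s-t\,}A\otimes_{\cS}A\to A\to0.
\]
Its terms are flat over $A$. Tensoring with $G\in\cH_X$ gives a natural morphism $G\to G(-e)[2]$. Its cone is built from $f^*f_*G$ and $f^*f_*G(-d)$, which lie in $\cP_X$. Thus $\sO_X^e\cong[2]$.

The variety $X$ is smooth with $\omega_X=\cO_X(c-m)$. So $\mathrm S^{-1}$ is the twist by $\cO_X(m-c)[-\dim Y]$ followed by the projection to $\cA_X$ of Lemma~\ref{induced}. For $G\in\hA_X$ we have $G(m-c)\in\cH_X[0,m-1]$. By \eqref{reduce}, the fiber of its projection $G(m-c)\to\sO_X^{m-c}G$ to $\hA_X$ is generated by the categories $f^*\hB(p)$ with $c\le p<m$. Hence $u$ takes this morphism to the projection of $uG(m-c)$ to $\cA_X$. This gives $\mathrm S^{-1}\cong\sO_X^{m-c}[-\dim Y]$. The last formula follows since $m-c=m+d-e$.
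\end{proof}

For instance, for the triple cover of $\mathrm G(2,5)$ branched in a smooth cubic section, in characteristic zero, $\cA_X$ is a Calabi--Yau category of dimension $4$.

\subsection{Fiber products of cyclic covers}
Theorem~\ref{thmA} can be iterated, because a cover inherits a Lefschetz decomposition, although in general not a rectangular one. Let $X_s\to Y$, $1\le s\le r$, be cyclic covers of degrees $n_s\ge2$ with branch divisors $Z_s\in|\cO_Y(e_s)|$, where $e_s=n_sd_s$. Assume that the equations of each $Z_I=\bigcap_{s\in I}Z_s$ form a regular sequence along it.

For disjoint sets $I,J\subset\{1,\dots,r\}$, let $g\colon X_{I,J}\to Y$ be the fiber product of $Z_I$ and the covers $X_s$ with $s\in J$. Put $\Gamma_J=\prod_{s\in J}\bmu_{n_s}$ and
\[
\cA_{I,J}=\{F\in\Db(X_{I,J})^{\Gamma_J}\mid g_*F\in\cW_v\},\qquad v=\sum_{s\in I}e_s+\sum_{s\in J}(e_s-d_s).
\]
Thus $\cA_{Z_I}=\cA_{I,\varnothing}$ is the distinguished component of $Z_I$. Likewise $\cA_X^\Gamma=\cA_{\varnothing,\{1,\dots,r\}}$ is the equivariant distinguished component of $X=X_1\times_Y\dots\times_YX_r$, where $\Gamma=\prod_s\bmu_{n_s}$.

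\begin{corollary}
If $\cB_0=\cB_{e_1+\dots+e_r-1}$, then $\cA_X^\Gamma$ has a semiorthogonal decomposition consisting of $\prod_{s\in I}(n_s-1)$ copies of $\cA_{Z_I}$ for each nonempty $I\subset\{1,\dots,r\}$.
\end{corollary}
\begin{proof}
The morphism $g$ satisfies (G1) equivariantly, up to characters. So the proof of Lemma~\ref{induced} gives, on $Y'=[X_{I,J}/\Gamma_J]$,
\[
\Db(Y')=\langle\cA_{I,J}(-v),\mathcal D_0,\mathcal D_1(1),\dots\rangle,\qquad\mathcal D_p=\bigoplus_\xi g^*\cB_{v+p}\otimes\xi,
\]
where $\xi$ runs over the characters of $\Gamma_J$. This is a Lefschetz decomposition with $\cB'_0=\langle\cA_{I,J}(-v),\mathcal D_0\rangle$ and $\cB'_p=\mathcal D_p$ for $p\ge1$. By adjunction, $\cW'_a(v)=\{F\mid g_*F\in\cW_{v+a}\}$ for $a\ge1$.

Let $s\notin I\cup J$, and apply Theorem~\ref{thmA} to the pullback of $X_s$ to $Y'$. By hypothesis $\mathcal D_0=\dots=\mathcal D_{e_s-1}$, so the only additional component is $\cE_0\simeq\cA_{I,J}$. Therefore $\cA_{I,J\cup\{s\}}$ is glued from $\cA_{I,J}$ and $n_s-1$ copies of $\cA_{I\cup\{s\},J}$. Since $\cA_{\varnothing,\varnothing}=0$, induction on $|J|$ completes the proof.
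\end{proof}

\end{document}
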